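\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,esint}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}

\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Infinite energy cavitating solutions:\\ global minimality without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider cavitation under a uniform boundary dilation for the stored energy
$\frac\kappa n|F|^n+h(\det F)$ in dimension $n=2$ or $3$. Cavities then have
infinite energy, and Negr\'on-Marrero and Sivaloganathan obtained cavitating
solutions by minimizing a modified energy among radial maps. We prove that the
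radial solution is the unique minimizer of the modified energy among all
deformations that open finitely many cavities at arbitrary points. This holds
for every boundary displacement and every $h$ in their class. The same lower
bound per unit volume holds for a body of any shape, and above the critical
displacement it is attained only on a ball. For the three dimensional energy
$\frac\kappa3\sum v_i^3+h(v_1v_2v_3)$ the answer is different. Under a mild
condition on $h$ the radial solution is a global minimizer at large
displacements, but for soft $h$ it loses to deformations with many cavities at
moderate ones. The main tool is a sharp Lipschitz truncation in the trace norm.
\end{abstract}

\section{Introduction}
Rubberlike solids develop holes under large triaxial tension. Ball \cite{Ba82}
explained this by minimizing the elastic energy among radial deformations of a
ball (see also \cite{St85}, \cite{Si86}). Whether such radial solutions minimize
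the energy among \emph{all} deformations is a long-standing question, discussed
in \cite{SiSp08}. Sivaloganathan and Spector \cite{SiSp10} showed that
symmetrization lowers the energy for a class of compressible shells, where there
is a single hole at the centre.

If the stored energy grows like $|\nabla u|^n$, with $n$ the dimension, the
energy of a cavity diverges logarithmically. For incompressible materials, Henao
and Serfaty \cite{HeSe13} and Ca\~nulef-Aguilar and Henao \cite{CaHe19}
estimated the energy of several cavities, up to bounded terms. For compressible
materials, Negr\'on-Marrero and Sivaloganathan \cite{NeSi} subtracted the
divergent term. They proved that the resulting functional has a minimizer among
radial maps, and that it cavitates at large displacements. They end by proposing
that the minimizer should still be radial among non-radial maps with one cavity
at the origin. Here we prove this, and we also leave the number and the positions
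of the cavities free.

Let $n\in\{2,3\}$ and let $\B$ be the unit ball of $\Real^n$. For a matrix $F$,
let $v_1\le\dots\le v_n$ be its singular values, $|F|$ its Euclidean norm, and
$N(F)=v_1+\dots+v_n$ its trace norm. We treat both stored energies
$W(F)=\Phi(v_1,\dots,v_n)$ of \cite{NeSi}:
\begin{align}
W(F)&=\frac\kappa n|F|^n+h(\det F), & c_*&=\kappa(n-1)^{n/2},\label{WF}\\
W(F)&=\frac\kappa n\sum_{i=1}^n v_i^n+h(\det F), & c_*&=\kappa(n-1).\label{WO}
\end{align}
The constant $c_*$ is the coefficient of the logarithmic divergence. The two
energies coincide when $n=2$. The radial theory in \cite{NeSi} is written for
\eqref{WO}, and the non-radial problem is posed there for \eqref{WF}. We assume
that $\kappa>0$ and
\begin{equation}\label{hcond}
h\in C^2(0,\infty),\qquad h''>0,\qquad h'(0^+)=-\infty,\qquad h'(\infty)=\infty .
\end{equation}
The boundary condition is $u(x)=\lambda x$.

Section \ref{sec:mod} defines the modified energy without symmetry and states
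the results. Theorem \ref{main} determines all minimizers for \eqref{WF}, for
every $h$, every $\lambda$ and every domain. Theorem \ref{ogden} shows that for
\eqref{WO} with $n=3$, radial minimality holds at large $\lambda$ but can fail at
smaller $\lambda$. Section \ref{sec:trunc} reduces the lower bound to pointwise
inequalities for a family of comparison functions, which we construct in Section
\ref{sec:comp}. The theorems are proved in Sections \ref{sec:min} and
\ref{sec:ogden}.

The method draws on several earlier ideas. The truncation minimizes a functional
of Alt--Caffarelli type \cite{AlCa81}, and the trace norm is known to arise in
the relaxation of the related Kohn--Strang functional \cite{KoSt86},
\cite{AlFr98}. Truncation by means of an obstacle problem is used in \cite{OSS}
for singular integrals. In the plane our comparison functions are close to the
Burkholder--\v Sver\'ak integrand, whose quasiconvexity was recently proved in
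\cite{Ag26}. We do not use that theorem, and the main difficulty here lies in
three dimensions.

\section{The modified energy functional}\label{sec:mod}

\subsubsection*{Deformations with several cavities}
Let $\Omega\subset\Real^n$ be a bounded, connected, open set with Lipschitz
boundary. We write $u\in\A_\lambda(\Omega)$ if there are points
$a_1,\dots,a_m\in\Omega$, with $m\ge0$, such that:
\begin{itemize}
\item $u$ is of class $W^{1,n}$ outside every neighbourhood of these points,
$\det\nabla u>0$ a.e., and $u=\lambda x$ on $\partial\Omega$;
\item the cavity volumes $V_i=\lim_{\eps\to0}V_i(\eps)$ are nonnegative.
\end{itemize}
Here $V_i(\eps)=\int_{\B_\eps(a_i)}\det\nabla w$, where $w$ is any $W^{1,n}$ map
with the same trace as $u$ on $\partial\B_\eps(a_i)$. This quantity increases
with $\eps$. Injectivity is not required. Put $V_i=|\B|r_i^n$ and
$V(u)=\sum V_i$, and define
\begin{equation}\label{Ehat}
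\hat E(u)=\lim_{\eps_1,\dots,\eps_m\to0}\left[
\int_{\Omega\setminus\bigcup\B_{\eps_i}(a_i)}W(\nabla u)\,dx
-c_*\sum_iV_i\ln\frac{r_i}{\eps_i}\right].
\end{equation}
Up to the factor $|\partial\B|$, this extends the radial functional $\hat I$ of
\cite{NeSi}.

To see that the limit exists, let $\ell^2=(v_2^2+\dots+v_n^2)/(n-1)$. Then
$W-h\ge c_*\ell^n/n$ and $v_2\cdots v_n\le\ell^{n-1}$. The isoperimetric
inequality for $w\in W^{1,n}$ (see \cite{On03}) says that
$\fint_{\B_R}\det\nabla w\le(\fint_{\partial\B_R}v_2\cdots v_n)^{n/(n-1)}$ for
a.e.\ $R$. Hence
\begin{equation}\label{excess}
X_i(R):=\int_{\partial\B_R(a_i)}(W-h)-\frac{c_*V_i}R
\ \ge\ \frac{c_*}R\Big(|\B_R|\fint_{\partial\B_R(a_i)}\ell^n-V_i\Big)\ \ge\ 0 .
\end{equation}
As $h$ is bounded below, the limit \eqref{Ehat} exists in $(-\infty,\infty]$. If
it is finite, each $X_i$ is integrable near $0$. In that case $u$ is $W^{1,n}$
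near any $a_i$ with $V_i=0$, and we discard such points.

A \emph{copy} of $u$ is a map $x\mapsto\varrho\,u((x-a)/\varrho)+\text{const}$
on $a+\varrho\Omega$. It has the same modified energy per unit volume as $u$.

\subsubsection*{Radial solutions}
The facts below are essentially those of \cite{Ba82}, \cite{St85}, \cite{NeSi}.
We include proofs because we need them for both energies under \eqref{hcond}
alone.

For $u=r(R)x/R$ with $R=|x|$, regard $q=r'$ as a function of $t=r/R$. Evaluating
$\Phi$ at $(q,t,\dots,t)$, set
\[
s=\frac qt,\quad \delta=qt^{n-1},\quad P=\Phi_{,1},\quad
S=\frac{t\Phi_{,2}-q\Phi_{,1}}{t-q},\quad U=\Phi+(t-q)P .
\]
For $\mu>0$ we solve the radial equilibrium equation in the form
\begin{equation}\label{ode}
tP'=(n-1)(P-S),\qquad q(\mu)=\mu .
\end{equation}
Since $\Phi_{,11}>0$, this is an equation for $P$ with a $C^1$ right hand side.
For \eqref{WF}, let $\gamma=\kappa(q^2+(n-1)t^2)^{(n-2)/2}$. Then
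$P=\gamma q+t^{n-1}h'(\delta)$, $S=\gamma(q+t)$, and \eqref{ode} reads
\begin{equation}\label{odeF}
(\gamma q)'+(n-1)\gamma+t^{n-1}h''(\delta)\delta'=0 .
\end{equation}
For \eqref{WO} with $n=3$ we have $P=\kappa q^2+t^2h'(\delta)$,
$S=\kappa(t^2+tq+q^2)$, and
\begin{equation}\label{odeO}
q'=-\frac{2(1+s+s\eta)}{2s+\eta},\qquad \eta=\frac{t^3h''(\delta)}\kappa .
\end{equation}
For $\lambda\ge\mu$, let $u_{\lambda,\mu}$ be the radial map on $\B$ given by
$R\,dt/dR=q(t)-t$ and $t(1)=\lambda$. In particular $u_{\lambda,\lambda}=\lambda x$.

\begin{prop}\label{radial}
The solution of \eqref{ode} exists on $[\mu,\infty)$, and the following hold.
\begin{enumerate}
\item For $t>\mu$ we have $0<q<t$, $\delta'<0$ and $U'=nP$.
\item The limit
$\Theta(\mu)=\lim_{t\to\infty}[t^{1-n}P+c_*(\frac1n+\ln t)]$ exists. Moreover
$h'(\delta)\to-\infty$ and
\begin{equation}\label{Uasym}
U(t)=t^n\big(\Theta(\mu)-c_*\ln t+o(1)\big).
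\end{equation}
\item $\Theta$ is continuous and strictly increasing, and
$\Theta(\mu)-h'(\mu^n)-c_*\ln\mu$ is bounded independently of $\mu$ and $h$.
\item $\hat E(u_{\lambda,\mu})+\Theta(\mu)V(u_{\lambda,\mu})=|\B|U(\lambda)$.
As $\mu$ ranges over $(0,\lambda]$, the volume $V(u_{\lambda,\mu})$ takes every
value in $[0,\lambda^n|\B|)$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose $s\le1$. The left side of \eqref{odeF} increases with $q'$, and it is at
least $(n-1)\gamma(1-s)$ when $q'=-(n-1)s$, that is, when $\delta'=0$. So
$\delta'\le0$, strictly if $s<1$. The same follows from \eqref{odeO}. Thus $q$
decreases and $s\le(\mu/t)^n$. By \eqref{ode}, $P$ is bounded on bounded
intervals, so $q$ cannot reach $0$. Differentiation gives $U'=nP$.

Since $(n-1)S=c_*t^{n-1}$ when $q=0$, equation \eqref{ode} gives
$(t^{1-n}P+c_*\ln t)'=O(\kappa s/t)$. This proves that $\Theta$ exists, is
continuous, and obeys the stated bound. It also gives
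$h'(\delta)=-c_*\ln t+O(1)$, so $h(\delta)=O(\ln t)$ by convexity, and
\eqref{Uasym} follows.

If $\mu_1<\mu_2$, then $P_1<P_2$ on $[\mu_2,\infty)$ because solutions do not
cross. Convexity of $\Phi$ in $q$ gives
$0<U_2-U_1\le t(P_2-P_1)=\frac tn(U_2-U_1)'$. Hence $t^{-n}(U_2-U_1)$ is positive
and nondecreasing, and $\Theta(\mu_1)<\Theta(\mu_2)$.

Finally, $\frac d{dR}(R^nU)=nR^{n-1}\Phi$ and $r(\eps)^n-r(0)^n=O(\eps^n)$, so
\eqref{Uasym} gives the energy identity. The cavity radius is
\[
r(0)=\lambda\exp\Big(-\int_\lambda^\infty\frac{q\,dt}{t(t-q)}\Big).
\]
It is continuous in $\mu$, tends to $\lambda$ as $\mu\to0$, and tends to $0$ as
$\mu\to\lambda$.
\end{proof}

The number $\Theta(\mu)$ is the modified Cauchy stress of \cite{NeSi} at the
cavity. Its unique zero is the critical displacement $\lambda_c$. The radial
solution is
\[
u_\lambda=u_{\lambda,\min\{\lambda,\lambda_c\}} .
\]

\subsubsection*{Statement of the results}
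\begin{thm}\label{main}
Let $W$ be given by \eqref{WF}, with $n\in\{2,3\}$ and $h$ satisfying
\eqref{hcond}. For every $\lambda>0$ and every $\Omega$,
\begin{equation}\label{maineq}
\inf_{u\in\A_\lambda(\Omega)}\frac{\hat E(u)}{|\Omega|}
=\frac{\hat E(u_\lambda)}{|\B|}.
\end{equation}
If $\lambda\le\lambda_c$, the only minimizer is $\lambda x$. If
$\lambda>\lambda_c$, a minimizer exists if and only if $\Omega$ is a ball, and
then the only minimizer is the copy of $u_\lambda$.
\end{thm}

\begin{coro}\label{fixedV}
For $W$ as above and $0\le V<\lambda^n|\B|$, the functional $\hat E$ has exactly
one minimizer on $\{u\in\A_\lambda(\B):V(u)=V\}$, and it is radial. Hence every
minimizer over $\A_\lambda(\B)$ of $\hat E(u)+f(V(u))$, for any real function
$f$, is radial.
\end{coro}

The functional proposed at the end of \cite{NeSi} is $\hat E+c_*V_1\ln r_1$, on
maps with one cavity at the origin. The first assertion of the corollary shows
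that its minimizers are radial.

\begin{thm}\label{ogden}
Let $W$ be given by \eqref{WO}, with $n=3$ and $h$ satisfying \eqref{hcond}. Take
$\mu=\lambda_c$ in \eqref{ode}.
\begin{enumerate}
\item If $\liminf_{d\to0}h''(d)>0$, then \eqref{maineq} holds for all
sufficiently large $\lambda$.
\item Let $\lambda>\lambda_c$, and suppose that
\begin{equation}\label{soft}
2t^2(t+q)\,h''(\delta)<\kappa\quad\text{for some }t>\lambda .
\end{equation}
Then there is an injective $u\in\A_\lambda(\B)$ with
$\hat E(u)<\hat E(u_\lambda)$.
\end{enumerate}
\end{thm}

If $4\lambda_c^3h''(\lambda_c^3)<\kappa$, then \eqref{soft} holds for all
$\lambda$ slightly above $\lambda_c$. An example is
$h(d)=\epsilon(d^2+d^{-2})-\frac53\kappa d+\text{const}$ with $\epsilon$ small,
because Proposition \ref{radial}(3) bounds $|\ln\lambda_c|$ independently of
$\epsilon$. The linear term gives the stress-free normalization of \cite{NeSi}.

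\section{Truncation and a lower bound for the modified functional}
\label{sec:trunc}
Put $Q_t(F)=(nt-N(F))_+$. Let $\mathcal X$ be the set of
$g\in W^{1,2}_{\rm loc}(\Real^n;\Real^n)$ such that $g-\lambda x$ is
$\mathbb Z^n$-periodic. Integrals of periodic functions are over the unit cube.

\begin{lem}\label{trunc}
Let $t\ge\lambda$ and $w\in\mathcal X$. There is $g\in\mathcal X$ with
$N(\nabla g)\le nt$ a.e.\ and
\[
J(g):=\int|\nabla g|^2+\int_{\{g\ne w\}}Q_t(\nabla w)^2\ \le\ \int|\nabla w|^2 .
\]
If $t=\lambda$, any map $g=\lambda x+{\rm const}$ will do.
\end{lem}
\begin{proof}
If $t=\lambda$, put $\psi=w-\lambda x$ and use $Q_\lambda(\nabla w)\le|\Div\psi|$
and $\int(\Div\psi)^2\le\int|\nabla\psi|^2$.

Let $t>\lambda$, and take a minimizing sequence $g_j$ for $J$. If
$|\{g_j=w\}|\to0$ along a subsequence, then $\lambda x$ is a minimizer. Otherwise
the sequence is bounded in $W^{1,2}$ by Poincar\'e's inequality, and Fatou's
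lemma shows that a weak limit is a minimizer. In either case we have a minimizer
$g$, and $J(g)\le J(w)=\int|\nabla w|^2$.

Fix an orthogonal matrix $O$ and put $f=nt-O:\nabla g$, so that $\int f>0$. Let
$\phi$ minimize $\int(\frac12|\nabla\phi|^2+f\phi)$ among nonnegative periodic
functions. By the regularity theory of the obstacle problem
\cite[Ch.~IV]{KiSt80}, $\phi\in W^{2,2}$,
\[
\Delta\phi=f\,1_{\{\phi>0\}},\qquad f\ge0\ \text{ a.e.\ on }\{\phi=0\}.
\]
Let $\tilde g=g+O\nabla\phi$. Integration by parts and $\int\Delta\phi=0$ give
\[
\int|\nabla\tilde g|^2-\int|\nabla g|^2
=\int\big(2\,O:\nabla g+\Delta\phi\big)\Delta\phi=-\int_{\{\phi>0\}}f^2 .
\]
We have $\tilde g=g$ a.e.\ on $\{\phi=0\}$, and
$Q_t(\nabla w)=Q_t(\nabla g)\le f_+$ a.e.\ on $\{g=w\}$. Therefore
\[
0\le J(\tilde g)-J(g)\le\int_{\{\phi>0\}}(f_+^2-f^2),
\]
so $f\ge0$ a.e. Since $N(G)=\max_O O:G$, it remains to let $O$ run through a
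countable dense set.
\end{proof}

Fix $\mu\le\lambda$. By a \emph{comparison family} we mean functions
\[
M_t(G)=\beta|G|^2+c_1\tr G-c_2\tr\cof G+c_3\det G+c_0,\qquad t\ge\lambda,
\]
whose coefficients are continuous and piecewise $C^1$ in $t$, with $\beta\ge0$,
$M_t(tI)=U(t)$, and $c_2=0$ if $n=2$. Writing $L_t=M_t-\beta Q_t^2$, we require:
\begin{itemize}
\item[C1:] $\partial_tM_t(G)\ge0$ for every matrix $G$ with $N(G)\le nt$.
\item[C2:] $W(F)\ge L_t(F)$ if $\det F>0$ and $N(F)\le nt$. For large $t$ this
holds without the bound on $N(F)$.
\item[C3:] As $t\to\infty$, $\beta=O(t^{n-2})$, $c_1=o(t^{n-1})$, $c_2=o(t)$, and
eventually $c_3\le0$.
\end{itemize}

\begin{prop}\label{lower}
Given a comparison family, let
\[
D(F)=\inf\{W(F)-L_t(F):t\ge\lambda,\ nt\ge N(F)\}\ge0 .
\]
Then every $u\in\A_\lambda(\Omega)$ satisfies
\[
\hat E(u)+\Theta(\mu)V(u)\ \ge\ |\Omega|\,U(\lambda)+\int_\Omega D(\nabla u).
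\]
\end{prop}
\begin{proof}
Assume $\hat E(u)<\infty$. Take $t_0$ large, and put $\eps_i=r_i/t_0$ and
$A_0=\bigcup\B_{\eps_i}(a_i)$. Let $w\in W^{1,n}(\Omega)$ be harmonic in $A_0$
and equal to $u$ elsewhere. Put $\tilde W=W-D\,1_{\{N\le nt_0\}}$. We claim that
\begin{equation}\label{claim}
\int_{A_0}M_{t_0}(\nabla w)+\int_{\Omega\setminus A_0}\tilde W(\nabla w)
\ge|\Omega|\,U(\lambda).
\end{equation}

Fill the unit cube, up to a null set, with disjoint copies of $(\Omega,A_0,w)$,
and extend periodically. Thus we may suppose that $\Omega$ is the cube and
$w\in\mathcal X$. Choose $t_0>t_1>\dots>t_K=\lambda$ with constant step
$\epsilon$. Let $g_0=w$. Obtain $g_{j+1}$ from $g_j$ by Lemma \ref{trunc} at level
$t_{j+1}$, and put $A_{j+1}=A_j\cup\{g_{j+1}\ne g_j\}$. Define
\[
\mathcal E_j=\int_{A_j}M_{t_j}(\nabla g_j)+\int_{A_j^c}\tilde W(\nabla w).
\]
Almost everywhere outside $A_j$ we have $\nabla g_j=\nabla w$. Also
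$N(\nabla g_j)\le nt_j$ if $j\ge1$. By C2, therefore,
\[
\tilde W(\nabla w)\ge M_{t_j}(\nabla g_j)-\beta(t_j)Q_{t_{j+1}}(\nabla g_j)^2
-C\epsilon\quad\text{a.e.\ outside }A_j,
\]
where $C$ is independent of $j$ and $\epsilon$. Now $M_t-\beta|G|^2$ is a null
Lagrangian, and $\nabla g_{j+1}=\nabla g_j$ a.e.\ outside $A_{j+1}$. So Lemma
\ref{trunc}, followed by C1, gives
\begin{align*}
\int_{A_{j+1}}M_{t_j}(\nabla g_j)
-\beta(t_j)\int_{A_{j+1}\setminus A_j}Q_{t_{j+1}}(\nabla g_j)^2
&\ge\int_{A_{j+1}}M_{t_j}(\nabla g_{j+1})\\
&\ge\int_{A_{j+1}}M_{t_{j+1}}(\nabla g_{j+1}).
\end{align*}
Hence $\mathcal E_j\ge\mathcal E_{j+1}-C\epsilon|A_{j+1}\setminus A_j|$. Choose
the constant in $g_K$ so that $A_K$ has full measure. Then
$\mathcal E_K=U(\lambda)$. Summing over $j$ and letting $\epsilon\to0$ proves
\eqref{claim}.

Return to the original domain. Since each $X_i$ is integrable,
$\sum\eps_iX_i(\eps_i)\to0$ along some sequence $t_0\to\infty$. By
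\eqref{excess}, $\fint_{\partial\B_{\eps_i}(a_i)}\ell^n\le t_0^n(1+o(1))$ along
this sequence. Expansion in spherical harmonics gives
\[
\fint_{\B_{\eps_i}(a_i)}|\nabla w|^2
\le\frac n{n-1}\fint_{\partial\B_{\eps_i}(a_i)}|\nabla_{\rm tan}u|^2
\le n\fint_{\partial\B_{\eps_i}(a_i)}\ell^2\le nt_0^2(1+o(1)).
\]
Also $\fint_{\B_{\eps_i}(a_i)}\det\nabla w\ge t_0^n$. By C3 and \eqref{Uasym},
\[
\int_{A_0}M_{t_0}(\nabla w)\le|A_0|\big(U(t_0)+o(t_0^n)\big)
=V(u)\big(\Theta(\mu)-c_*\ln t_0\big)+o(1).
\]
Insert this in \eqref{claim}, recall that $t_0=r_i/\eps_i$, and apply Fatou's
lemma to the term containing $D$.
\end{proof}

\section{Construction of the comparison functions}\label{sec:comp}
\begin{prop}\label{family}
For the energy \eqref{WF} and all $0<\mu\le\lambda$, a comparison family exists.
Moreover, if $D(F)=0$, then $F$ is symmetric with eigenvalues
$q(\tau),\tau,\dots,\tau$ for some $\tau\ge\mu$.
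\end{prop}

The proof occupies this section. We construct $M_t$ for all $t\ge\mu$. The
coefficient $c_3$ is chosen so that the gradient of $M_t$ at $tI$ is $PI$, and
$c_0$ so that $M_t(tI)=U$. Since $U'=nP$, it follows that
\begin{equation}\label{zero}
(\partial_tM_t)(tI)=0 .
\end{equation}
We write $H_t(d)=h(d)-h(\delta)-h'(\delta)(d-\delta)$. This is positive unless
$d=\delta(t)$.

\subsubsection*{Two dimensions}
Normalize $\kappa=1$, and take $\beta=\frac14$, $c_1=q$ and
$c_3=h'(\delta)-\frac12$. Then C3 holds. By \eqref{odeF}, $-1\le q'\le0$ and
$tc_3'=-(1+q')$. So \eqref{zero} gives
\[
\partial_tM_t(G)=-q'\,(2t-\tr G)+\frac{1+q'}t\,(t^2-\det G),
\]
which proves C1. Using $|F|^2=N^2-2\det F$, we find
\[
W-L_t=\tfrac12(N-q-t)^2-\tfrac14(N-2t)_+^2+q\,(N-\tr F)+H_t(\det F).
\]
This proves C2. The right side tends to $\infty$ with $t$, so the infimum
defining $D$ is attained. If it is zero, then $\tr F=N=q+t$ and $\det F=qt$ for
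some $t$, as required.

\subsubsection*{Three dimensions: the coefficients}
The assertion is unchanged if $W$ and its argument are multiplied by positive
constants. So we may assume $\kappa=1/\sqrt2$ and $\mu=\sqrt{2/3}$. Then
$\gamma=t\sqrt{1+s^2/2}$ and $\gamma(\mu)=1$.

\begin{lem}\label{Sbounds}
For $t>\mu$ we have $\gamma\ge1$, $S>t^2$ and $-1<S'\le2t$. Also $S/t^2\to1$ as
$t\to\infty$.
\end{lem}
\begin{proof}
Put $\sigma=t\gamma'/\gamma=(2+sq')/(2+s^2)$, so that
$S'=\gamma\,(1+q'+(1+s)\sigma)$. From $\delta'\le0$ and \eqref{odeF},
\[
-2-s\sigma\le q'\le-2s .
\]
The lower bound gives $\sigma\ge(1-s)/(1+s^2)\ge0$, and so $\gamma\ge1$. It also
gives
\[
S'\ge-\gamma(1-\sigma)\ge-\gamma\frac{s+s^2}{1+s^2}\ge-\gamma s^{1/2}>-1,
\]
because $\gamma^3s=(1+s^2/2)^{3/2}\delta\le(3/2)^{3/2}\mu^3=1$. For the upper
bound, use $\sigma\le t^2/\gamma^2$ and $t\le\gamma\le t(1+s)$ to get
$S'\le\gamma-2st+(1+s)t\le2t$. The remaining assertions follow from
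$S=\gamma t(1+s)$.
\end{proof}

Define $\zeta=\zeta(t)>t$, $\alpha$ and $k$ by
\begin{equation}\label{zeta}
\zeta^2+(\zeta-t)\alpha=S,\qquad \alpha=\max\{1,\zeta/2\},\qquad k=S'+\alpha .
\end{equation}
Then $k>0$ for $t>\mu$. We have $\zeta'=k/(2\zeta+1)$ where $\zeta<2$, and
$\zeta'=2k/(6\zeta-t)$ where $\zeta>2$. By Lemma \ref{Sbounds} and
$\zeta^2\le S\le2\gamma^2$,
\begin{equation}\label{zbounds}
0\le\zeta'\le1,\qquad 0\le5t\alpha'\le k,\qquad \alpha\le\gamma,\qquad
\zeta/t\to1 .
\end{equation}
At $t=\mu$ we have $\zeta^2+\zeta=\sqrt6$, so $8/7<\zeta<2$ and $\alpha=\gamma=1$.

Let $b(\zeta)=\zeta/4$ for $\zeta\ge2$. On $[8/7,2]$ let
\[
b(\zeta)=\frac{23}{105}\zeta+\frac{23}{150}-\frac{16}{175}\Big(\frac2\zeta\Big)^{5/2},
\quad\text{so that}\quad \zeta b'+\frac52b=\frac{23}{60}(2\zeta+1).
\]
On this interval $b$ increases from $b(8/7)>0.03$ to $b(2)=\frac12$. We set
\begin{equation}\label{coef}
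\beta=\frac{\zeta b}t,\quad c_1=\zeta(\zeta+\alpha-6b),\quad
c_2=\alpha-2\beta,\quad c_3=\frac{P-S+t\alpha}{t^2}.
\end{equation}
Then $c_1+6t\beta=S+t\alpha$, and so $2t\beta+c_1-2tc_2+t^2c_3=P$, as required.
Equation \eqref{ode} gives
\begin{equation}\label{c3}
tc_3-\alpha=P'/2,\qquad t^2c_3'=t\alpha'-k .
\end{equation}
For $\zeta\ge2$ we have $c_1=0$ and $c_2=\frac\zeta2(1-\zeta/t)<0$. Together with
$c_3=h'(\delta)+O(1)$, this gives C3.

\begin{lem}\label{coefs}
If $\zeta\le2$, then $10b\le2\zeta+1$. For every $t$, we have $c_1-c_2v>0$
whenever $0<v\le3t/2$. If $c_2>0$, then $\alpha=1$ and
\begin{equation}\label{reserve}
2c_1/t\ge3c_2+c_2^2+s .
\end{equation}
\end{lem}
\begin{proof}
The case $\zeta\ge2$ is clear. On $[8/7,2]$ put $\Gamma=\zeta-1-b-2b^2$. The
equation for $b$ gives
\[
\zeta\Gamma'=\Big(1-\frac{23}{30}(1+4b)\Big)\Gamma
-\frac{(1-2b)(9+130b-184b^2)}{60}.
\]
The last fraction is nonnegative for $0\le b\le\frac12$, and $\Gamma(2)=0$. Hence
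$\Gamma\ge0$. It follows that $2\zeta+1-10b\ge(1-2b)(3-2b)\ge0$, and that
$c_1\ge\zeta(1-2b)(2-b)>0$ for $\zeta<2$.

It remains to prove \eqref{reserve}. Put $\theta=\zeta/t$. Since
$1/t\le\theta$, equation \eqref{zeta} gives
\[
2\theta^2-\theta\ge(1+s)\sqrt{1+s^2/2}\ge1+s+\tfrac29s^2,
\]
so $\theta\ge1+s/3$. As $0<c_2\le1-2b$,
\[
2c_1/t-3c_2=\theta\big(2\Gamma+(1-2b)^2\big)+3(\theta-1)\ge c_2^2+s .\qedhere
\]
\end{proof}

\subsubsection*{Verification of C1}
Let $G_a$ denote the skew part of $G$.

\begin{lem}\label{matrix}
If $N(G)\le3$ and $\frac25\le y\le1$, then
\[
\Pi_y(G):=\Big(\frac{5y}{12}-\frac1{30}\Big)\big[(\tr G-3)^2+2|G_a|^2\big]
+y(\tr G-3)+1-\det G\ge0 .
\]
\end{lem}
\begin{proof}
By the inequalities of Weyl and Schur, the eigenvalues $z_i$ of $G$ satisfy
$\sum|z_i|\le3$ and $\sum({\rm Im}\,z_i)^2\le|G_a|^2$. Replace $|G_a|^2$ by this
lower bound. For a pair of eigenvalues $\varrho e^{\pm i\vartheta}$, the resulting
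expression is affine in $\cos\vartheta$. So we may assume that all $z_i$ are real.

Write $\tr G=3-4a$, with $0\le a\le\frac32$. It suffices to treat $y=\frac25$ and
$y=1$. After multiplication by $15$, the two expressions are
\[
32a^2-24a+15(1-\det G),\qquad 92a^2-60a+15(1-\det G).
\]
If all $z_i$ are positive, then $a\le\frac34$ and
$\det G\le(1-\frac43a)^3\le1-4a+\frac{16}3a^2$. The expressions are then at least
$12a(3-4a)$ and $12a^2$.

Otherwise $\det G\le a^2(3-2a)$. This is trivial if $\det G\le0$. If
$z_1,z_2<0<z_3$, it follows from $|z_1|+|z_2|\le2a$ and $z_3\le3-2a$. Since
$a^3\ge a^2-a/4$, the expressions are at least $17a^2-\frac{63}2a+15$ and
$77a^2-\frac{135}2a+15$. Both quadratics have negative discriminant.
\end{proof}

Let $N(G)\le3$, and put
\[
Y=|G|^2+2\tr\cof G=(\tr G)^2+2|G_a|^2 .
\]
Then $Y\le N(G)^2\le9$, $|\det G|\le1$ and $|G|^2\ge3\det G$. By \eqref{zero} and
\eqref{c3}, the quantity $t^{-1}(\partial_tM_t)(tG)$ equals
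\begin{equation}\label{dM}
t\beta'(|G|^2-3)+c_1'(\tr G-3)-tc_2'(\tr\cof G-3)+(k-t\alpha')(1-\det G).
\end{equation}

Where $\zeta<2$, we have $c_2'=-2\beta'$,
$t\beta'=\zeta b'\zeta'-b(\zeta/t-\zeta')$ and $c_1'=k-6(b+\zeta b')\zeta'$. By
the equation for $b$, \eqref{dM} becomes
\[
b\,(\zeta/t-\zeta')(9-Y)+k\,\Pi_y(G),\qquad y=1-\frac{6b}{2\zeta+1}.
\]
This is nonnegative by \eqref{zbounds} and Lemmas \ref{coefs} and \ref{matrix}.

Where $\zeta>2$, \eqref{dM} becomes
\[
\tfrac12t\alpha'\,(|G|^2-3\det G)+\tfrac12tc_2'\,(9-Y)
+(k-\tfrac52t\alpha')(1-\det G).
\]
This is nonnegative by \eqref{zbounds}, because
$2c_2'=(\zeta/t)^2-(2\zeta/t-1)\zeta'\ge(\zeta/t-1)^2$. Thus C1 holds.

\subsubsection*{Verification of C2}
Let $e_1,e_2,e_3$ be the elementary symmetric polynomials, and put $x_i=t-v_i$.
For $F=\diag(v)$, the function $M_t-\beta(3t-N)^2$ is
\begin{align*}
\Lambda_t(v)&=(S+t\alpha)e_1(v)-\alpha e_2(v)+c_3e_3(v)+{\rm const}\\
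&=U-Pe_1(x)+(tc_3-\alpha)e_2(x)-c_3e_3(x).
\end{align*}
Differentiating at fixed $v$ and using \eqref{c3}, we get
\begin{equation}\label{dLam}
\partial_t\Lambda_t=-\frac kt\,e_2(x)+\frac{k-t\alpha'}{t^2}\,e_3(x).
\end{equation}
With $\rho=t\sqrt{2+s^2}=\gamma/\kappa$, we also have the identity
\begin{equation}\label{ident}
\begin{split}
W-\Lambda_t={}&\frac\kappa6(|v|-\rho)^2(2|v|+\rho)+\frac\gamma2(N-q-2t)^2\\
&+H_t(\det F)-\frac{\gamma-\alpha}t\,e_3(x).
\end{split}
\end{equation}
To check it, use $|v|^2=N^2-2e_2(v)$ and $c_3=h'(\delta)-(\gamma-\alpha)/t$ to
compare the coefficients of $e_1(v),e_2(v),e_3(v)$. The constants agree because
both sides vanish at $v=(q,t,t)$.

After conjugation by a rotation, any $F$ with $\det F>0$ has the form $O\diag(v)$
with $O\in SO(3)$. If $(\omega_0,\dots,\omega_3)$ is a unit quaternion
representing $O$, then $O_{11}=1-2\omega_2^2-2\omega_3^2$, and cyclically. Hence
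\begin{equation}\label{rot}
L_t(F)=\Lambda_t(v)+\beta(N-3t)_+^2
-2\sum_{i=1}^3\omega_i^2(N-v_i)(c_1-c_2v_i).
\end{equation}

\emph{Step 1. If $N\le3t$, then $W\ge\Lambda_t$, and equality forces
$v=(q(\tau),\tau,\tau)$ for some $\tau\ge\mu$.}
We find $\tau\ge\mu$ such that $\Lambda_t\le\Lambda_\tau$ and the last term of
\eqref{ident}, with its sign, is nonnegative at $\tau$. There are three cases.
\begin{itemize}
\item If $e_3(x)\le0$, take $\tau=t$.
\item If $v_3<t$, take $\tau=\max\{v_3,\mu\}$. Between $\tau$ and $t$ we have
$0\le e_3(x)\le te_2(x)$, so \eqref{dLam} is nonpositive. At $\tau$, either
$e_3(x)=0$ or $\gamma=\alpha$.
\item If $v_1<t<v_2$, take $\tau=v_2$. Between $t$ and $\tau$ we have
$x_2,x_3\le0\le e_1(x)$. Thus $e_2(x)\le0\le e_3(x)$, and \eqref{dLam} is
nonnegative.
\end{itemize}
Now \eqref{ident} gives $W\ge\Lambda_\tau\ge\Lambda_t$. In case of equality, $v$
and $(q(\tau),\tau,\tau)$ have the same norm, sum and product, so they coincide.

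\emph{Step 2. If $N\le3t$, then $W\ge L_t$.}
By Lemma \ref{coefs}, $c_1-c_2v_i>0$ for $i=1,2$. If also $c_1\ge c_2v_3$, use
\eqref{rot} and Step 1. Equality then forces $v_2=v_3$, so all three factors
$c_1-c_2v_i$ are positive and $O=I$.

Suppose now that $c_1<c_2v_3$. We show that $W>L_t$. Put
\[
\xi=\frac{v_3}t-\frac32\in\Big(0,\frac32\Big),\qquad y=\xi^2-s,\qquad
z=\frac Nt-2-s .
\]
By \eqref{reserve}, $0<2(c_2v_3-c_1)/t\le2c_2\xi-c_2^2-s\le y$. Hence $s<\xi^2$
and
\[
L_t-\Lambda_t\le t(v_1+v_2)\,y\le\tfrac12t^2(y+z^2).
\]
For $\xi\ge1$ the last inequality holds because $v_1+v_2\le t/2$. For $\xi<1$ it
follows from $(v_1+v_2)/t=z+s+\frac12-\xi$ and
\[
(z+s+\tfrac12-\xi)\,y\le\tfrac12z^2+\tfrac12y\big((1-\xi)^2+s\big)
\le\tfrac12(z^2+y).
\]

It remains to show that $W-\Lambda_t>\frac12t^2(y+z^2)$. Since
$\rho<t(\frac32+\frac s4)$, we have $|v|-\rho>t(\xi-\frac s4)\ge t\sqrt y$. So the
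first term of \eqref{ident} exceeds $\frac12t^2y$. As $\alpha=1\le\gamma$, it now
suffices to check that $e_3(x)\le\frac12t^3z^2$. If $e_3(x)>0$, then
$v_1<t<v_2$, so $\xi<\frac12$ and $z+s\ge\xi+\frac12\ge4\xi^2\ge4s$. Therefore
\[
t^{-3}e_3(x)\le\Big(\frac{v_2}t-1\Big)\Big(\frac{v_3}t-1\Big)
\le\frac{(z+s)^2}4\le\frac49z^2 .
\]

\emph{Step 3. If $N>3t$ and $t$ is large, then $W\ge L_t$.}
Here the sum in \eqref{rot} is nonnegative, and $e_3(x)\le t(N-2t)^2/4$. Moreover
$(\gamma,\alpha,\beta,q)/t\to(1,\frac12,\frac14,0)$. By \eqref{ident},
\[
W-L_t\ge t(N-2t)^2\big(\tfrac12-\tfrac18-\tfrac14-o(1)\big)>0 .
\]

This proves C2. For fixed $F$, \eqref{ident} and \eqref{rot} show that
$W-L_t\to\infty$ as $t\to\infty$. So the infimum defining $D$ is attained, and
the equality cases above complete the proof of Proposition \ref{family}. \qed

\section{Minimizers of the modified functional}\label{sec:min}
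\begin{proof}[Proof of Theorem \ref{main}]
Take $\mu=\min\{\lambda,\lambda_c\}$. Then $\Theta(\mu)\le0$ and
$\hat E(u_\lambda)=|\B|U(\lambda)$. Propositions \ref{lower} and \ref{family} give
the lower bound in \eqref{maineq}. For the upper bound, place copies of
$u_\lambda$ in finitely many disjoint balls that nearly fill $\Omega$, and use
$\lambda x$ elsewhere. If $\Omega$ is a ball, a single copy attains the bound.

Now let $u$ be a minimizer. Then $D(\nabla u)=0$ a.e. So $\nabla u$ is symmetric,
with eigenvalues $q(\tau),\tau,\dots,\tau$, where $\tau=\tau(x)\ge\mu$.

\emph{Step 1: the distribution of $\tau$.}
Let $\varphi\in C^2_c(0,\infty)$. For small $|\epsilon|$, the function
$h+\epsilon\varphi$ satisfies \eqref{hcond}. Let $u^\epsilon$ be the corresponding
radial solution. Apply \eqref{maineq} to $u$ with $h+\epsilon\varphi$, and to
$u^\epsilon$ with $h$. This gives
\[
\epsilon\Big(\fint_\Omega\varphi(\det\nabla u)
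-\fint_\B\varphi(\det\nabla u^\epsilon)\Big)\ge0 .
\]
The proof of Proposition \ref{radial} shows that $\Theta$, and so $\lambda_c$,
depends continuously on $\epsilon$. Hence $\nabla u^\epsilon\to\nabla u_\lambda$
away from the origin. Letting $\epsilon\to0^\pm$, we see that $\det\nabla u$ and
$\det\nabla u_\lambda$ have the same distribution with respect to normalized
volume. Since $\delta$ is strictly decreasing, the same is true of $\tau$ and the
circumferential stretch $r(R)/R$ of $u_\lambda$.

If $\lambda\le\lambda_c$, this gives $\tau=\lambda$ and $u=\lambda x$. From now on
let $\lambda>\lambda_c$. Extend $u$ by $\lambda x$ and $\tau$ by $\lambda$. Then
$\nabla u$ is locally integrable, so $u=\nabla\phi$ for a convex function
$\phi\in W^{2,1}_{\rm loc}(\Real^n)$. By \cite{VGR79}, $u$ is continuous away from
the points $a_i$.

\emph{Step 2: the level sets of $\tau$.}
For $t>\lambda$ let $f=t|x|^2/2-\phi$, let $\bar f$ be its convex envelope, and
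let $\Omega_t=\{\bar f<f\}$. This set is open and bounded. As $f$ is semiconcave,
$\bar f\in C^{1,1}$. Almost everywhere, $\det\nabla^2\bar f=0$ in $\Omega_t$ and
$\nabla^2\bar f=tI-\nabla u$ outside $\Omega_t$. In particular, $\tau\le t$ a.e.\
outside $\Omega_t$.

On a large ball $\B'$ we have
\begin{align*}
\int_{\B'}\det\nabla^2\bar f&=(t-\lambda)^n|\B'|
=\int_{\B'\cap\{\tau<t\}}\det(tI-\nabla u),\\
\int_{\B'}\Delta\bar f&=n(t-\lambda)|\B'|
=\int_{\B'\cap\{\tau<t\}}\tr(tI-\nabla u).
\end{align*}
The equalities on the left hold because $\nabla\bar f=(t-\lambda)x$ near
$\partial\B'$. Those on the right hold for $u_\lambda$, because $tx-u_\lambda$
vanishes on the sphere where $r/R=t$. By Step 1 they then hold for $u$.

The first line shows that $\Omega_t=\{\tau>t\}$ up to a null set. The second then
shows that $\bar f$ is affine on each component $Z$ of $\Omega_t$. So there is a
quadratic $\pi_Z$ with Hessian $tI$ such that $\phi\le\pi_Z$ on $\Real^n$, with
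equality on $\partial Z$.

\emph{Step 3: the components are balls.}
A point lies outside $\Omega_t$ exactly when some quadratic with Hessian $tI$
lies above $\phi$ and touches it there. Hence
$\Omega_t=\bigcup_{t'>t}\Omega_{t'}$. Define $\Omega_\lambda$ by the same formula.

Let $Z'\subset Z$ be components at levels $t'>t>\lambda$. The quadratic
$\pi_{Z'}-\pi_Z$ has Hessian $(t'-t)I$. It is nonpositive on $\partial Z'$ and
nonnegative on $\partial Z$. So $\{\pi_{Z'}<\pi_Z\}$ is a ball that contains $Z'$
and lies in $Z$. It follows that, for any $t\ge\lambda$, each compact connected
subset of a component of $\Omega_t$ lies in a ball inside that component. Thus
every component is a ball.

For $t>\lambda$, the closure of each component $Z$ contains some $a_i$. Otherwise
$u\in W^{1,n}(Z)$ and $u=\nabla\pi_Z$ on $\partial Z$, so that
$\fint_Z\det\nabla u=t^n$. This contradicts $\det\nabla u\le\mu^n$. Therefore each
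$\Omega_t$ with $t\ge\lambda$ is a finite union of disjoint balls. Since
$\Omega_\lambda=\Omega$ up to a null set, and $\Omega$ is connected and Lipschitz,
$\Omega$ is a ball. We may assume $\Omega=\B$.

\emph{Step 4: the balls are concentric.}
For a harmonic polynomial $\psi$,
\[
\int_{\{\tau>t\}}\big(nt-q(\tau)-(n-1)\tau\big)\psi
=\int\psi\,\Delta(f-\bar f)=0 .
\]
The function $m_\psi(t)=\int_{\Omega_t}\psi$ is locally Lipschitz by Step 1.
Differentiation in $t$ gives $(t-q)m_\psi'+nm_\psi=0$. So $m_\psi/m_1$ is
constant, and $\fint_{\Omega_t}\psi=\psi(0)$.

By the mean value property, a weighted average of $\psi$ over the centres of the
components of $\Omega_t$ equals $\psi(0)$. Harmonic polynomials take arbitrary
values on a finite set, so $\Omega_t$ is a single ball centred at $0$. Hence
$\tau=r(R)/R$. The compactly supported field $u-u_\lambda$ therefore has zero
divergence and zero curl, and $u=u_\lambda$.
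\end{proof}

\begin{proof}[Proof of Corollary \ref{fixedV}]
Choose $\mu\le\lambda$ with $V(u_{\lambda,\mu})=V$, and replace $h(d)$ by
$h(d)-\Theta(\mu)d$. This leaves $q$ unchanged and makes $\mu$ the critical
displacement. Since $\int_\B\det\nabla u=\lambda^n|\B|-V(u)$, it changes $\hat E$
by a constant on $\{V(u)=V\}$. Now apply Theorem \ref{main}.
\end{proof}

\section{The Ogden energy in three dimensions}\label{sec:ogden}
\begin{proof}[Proof of Theorem \ref{ogden}(1)]
Normalize $\kappa=1$. In \eqref{odeO} we have $\eta\to\infty$, so $q'\to0$. Since
$q'\le-2s$, it follows that $0<S'\le2t$ for large $t$. Also $S>t^2$ and
$S/t^2\to1$. For large $t$, define $M_t$ by \eqref{zeta} and \eqref{coef}. Then
$\zeta>2$, and the proofs of C1, C3 and \eqref{rot} apply unchanged. By
Proposition \ref{lower}, it remains to prove C2 for large $t$.

Write $v=ty$. By \eqref{rot},
\[
W-L_t\ge W-\Lambda_t-\beta(N-3t)_+^2=:t^3\Psi_t(y)+H_t(t^3e_3(y)).
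\]
The function $\Psi_t$ and its gradient vanish at $(s,1,1)$, because \eqref{ode}
gives $\Phi_{,2}=P-\frac12(t-q)P'$. Its coefficients converge to those of
\[
\Psi_\infty=\tfrac13\sum y_i^3-\tfrac32e_1+\tfrac12e_2+\tfrac12e_3+\tfrac{11}6
-\tfrac14(e_1-3)_+^2 .
\]
Thus $\Psi_t>0$ outside a fixed bounded set. On the face $y_1=0$,
\begin{align*}
\Psi_\infty&=\tfrac13\sum_{i=2,3}(y_i-1)^2(y_i+2)+\tfrac12(y_2-1)(y_3-1)
-\tfrac14(e_1-3)_+^2\\
&\ge\tfrac5{12}\big[(y_2-1)^2+(y_3-1)^2\big].
\end{align*}
So $\Psi_\infty+Ke_3^2$ has a positive definite Hessian at $(0,1,1)$ if $K$ is
large. For large $t$, the function $\Psi_t+K(e_3-s)^2$ is then convex, and hence
nonnegative, on a fixed ball about this point. After increasing $K$, compactness
makes it positive on the rest of the bounded set, where $0\le y_1\le y_2\le y_3$.

It remains to see that $H_t(d)\ge Kt^{-3}(d-\delta)^2$ for $d\le Ct^3$ and large
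$t$, where $C$ is fixed. By superlinearity there is $d_0>\lambda_c^3$, independent
of $t$, such that $H_t(d)\ge KCd$ for $d\ge d_0$. This covers $d\ge d_0$. On
$(0,d_0]$, $h''$ has a positive lower bound, which covers the rest.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ogden}(2)]
Let \eqref{soft} hold at $t_1>\lambda$. We have $\Phi_{,11}=\kappa t(2s+\eta)$
and $\Phi_{,22}=\kappa t(2+s^2\eta)$. So \eqref{odeO} gives
\begin{equation}\label{gain}
\frac14\Phi_{,11}\,q'^2-\Phi_{,22}
=\frac{\kappa t(1-s)^2\,\big(1-2(1+s)\eta\big)}{2s+\eta}>0\quad\text{at }t_1 .
\end{equation}
Let $\Phi^*$ agree with $\Phi$, except that $\Phi^*(t,t,t)=U(t)$ for
$t>\lambda_c$. Let $\bar\Phi$ be its separately convex envelope on $(0,2t_1)^3$.
This function is symmetric and locally Lipschitz. We claim that
\begin{equation}\label{strict}
\bar\Phi(t,t,t)<U(t)\quad\text{for some }t\in[\lambda,t_1].
\end{equation}

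Suppose not. Put $\epsilon=t_1-t$, $y(t)=\bar\Phi(t,t,t_1)$ and
$z(t)=U+\epsilon P$. Convexity in the third variable, at the points $q<t\le t_1$,
gives $y\ge z$, with equality at $t_1$. Convexity in each of the first two
variables gives
\[
y'\ge2\,\frac{y-\Phi(\tilde q,t,t_1)}{t-\tilde q}
\quad\text{for a.e.\ }t\text{ and all }\tilde q\in(0,t).
\]
Take $\tilde q=q+\epsilon q'/2$. We have $z'=2P+\epsilon P'$,
$\Phi_{,2}=P-\frac12(t-q)P'$ and $P'=\Phi_{,11}q'+2\Phi_{,12}$. Taylor's formula at
$(q,t,t)$ therefore yields
\begin{align*}
\tfrac12(t-\tilde q)(y-z)'&\ge z-\Phi(\tilde q,t,t_1)-\tfrac12(t-\tilde q)z'\\
&=\tfrac12\epsilon^2\big(\tfrac14\Phi_{,11}q'^2-\Phi_{,22}\big)+o(\epsilon^2).
\end{align*}
By \eqref{gain}, $y-z$ is strictly increasing just to the left of $t_1$. This is
impossible, since $y-z$ is nonnegative and vanishes at $t_1$. So \eqref{strict}
holds.

For this $t$, finitely many splittings along coordinate directions turn $(t,t,t)$
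into a probability measure over which $\Phi^*$ has mean less than $U(t)$. We
realize it by the usual lamination. On an open set where the map is affine, a
splitting in the $i$-th variable is produced by adding
$j^{-1}\chi(x)\psi(jx_i)$ to the $i$-th component. Here $\psi$ is a periodic
sawtooth, $\chi$ is a cut-off function, and $j$ is large.

Iterating, we obtain Lipschitz maps equal to $tx$ on $\partial\B$. Their gradients
take the prescribed diagonal values on open sets with nearly the prescribed volume
fractions. They also stay as close as we wish to a fixed compact set of positive
diagonal matrices. Such a map is strictly monotone, and hence injective.

Where its gradient is $t'I$ with $t'>\lambda_c$, insert copies of $u_{t'}$ in
finitely many disjoint balls that nearly fill that region. The result is an
injective $\tilde u\in\A_t(\B)$ with $\hat E(\tilde u)<|\B|U(t)=\hat E(u_t)$.
Finally, $u_\lambda$ is a copy of $u_t$ on the ball where $r(R)/R>t$. Replacing it
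there by a copy of $\tilde u$ lowers the modified energy.
\end{proof}

\section{Concluding Remarks}
For the energy \eqref{WF}, Theorem \ref{main} shows that the radial critical
displacement $\lambda_c$ is the exact threshold for cavitation in a body of any
shape. The uniqueness statement concerns finitely many cavities. Indeed, finer
and finer packings by copies of $u_\lambda$ give non-radial minimizing sequences.

Two questions are not settled here. For the energy \eqref{WO} with $n=3$, we do
not know whether the radial solution is a global minimizer whenever \eqref{soft}
fails. Also, Lemma \ref{trunc} holds in every dimension, but we have constructed
comparison families only for $n=2$ and $n=3$.

\end{document}
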